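\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\isom}{\overset{\sim}{\rightarrow}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\La}{\Lambda_{\infty}}
\newcommand{\HIw}{\mathbf{H}_{\mathrm{Iw}}}
\newcommand{\DdR}{\mathbf{D}_{\mathrm{dR}}}
\newcommand{\dif}{\mathrm{dif}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\ch}{\mathrm{char}}

\title{Big exponential maps for arbitrary $(\varphi,\Gamma)$-modules over the Robba ring.}
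\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the de Rham hypothesis from the theory of Perrin-Riou's big exponential map.
We first extend Nakamura's map, with its interpolation and determinant formulae, to every
$(\varphi,\Gamma)$-module over the Robba ring. On discs around the characters of large conductor,
we then construct a big exponential map whose source consists of the analytic functions with values
in a fixed finite dimensional space of periods. The only hypothesis is a non-Liouville condition on
the differences of the Sen weights. Finally, we show that this condition cannot be dropped, and that
the domain of the interpolation is determined exactly by the domain of convergence of the periods.
In the de Rham case this gives the optimal radius for the local $L$-functions of Rodrigues Jacinto.
\end{abstract}

\maketitle
\pagestyle{plain}
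\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction.}

\subsection{Introduction}
Fix a prime $p$ and a finite extension $E$ of $\Qp$, and put
$\Gamma:=\mathrm{Gal}(\Qp(\mu_{p^\infty})/\Qp)$. Let $\cR$ be the Robba ring over $E$, let $\cW$ be
the rigid space of continuous characters of $\Gamma$, and put $\La:=\cO(\cW)$.

In \cite{Na14}, Nakamura attached a Bloch-Kato exponential map to every $(\varphi,\Gamma)$-module $D$
over $\cR$. Assuming that $D$ is de Rham, he interpolated these maps and their duals along the
cyclotomic twists of $D$, and he computed the determinant of the resulting big exponential map.

In this article we remove the de Rham hypothesis. We also show that, at the characters of large
conductor, the interpolation is given by analytic functions with values in a fixed finite dimensional
space, as in Perrin-Riou's theorem for crystalline representations (\cite{Per94}). This needs a mild
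diophantine condition on the Sen weights, and we determine exactly where such functions exist.

We take $\Qp$ as the base field. The case of a finite extension $K$ is included: induction turns a
$(\varphi,\Gamma_K)$-module into a $(\varphi,\Gamma)$-module, and Shapiro's lemma identifies their
cohomologies and their exponential maps.

\subsection{The big exponential map}
Let $D$ be any $(\varphi,\Gamma)$-module of rank $d$. Let $\chi$ be the cyclotomic character and put
$\nabla:=\log(\gamma)/\log\chi(\gamma)\in\La$, where $\gamma\in\Gamma$ is not torsion. We call
$\kappa(\delta):=\nabla(\delta)$ the weight of a character $\delta$. Write $D_\delta$ for the
generalized $\delta$-eigenspace of $\Gamma$ in $\mathbf{D}_{\dif}(D)$. The eigenspace itself is
$\DdR(D(\delta^{-1}))$. There are maps
\begin{align*}
\exp_\delta&:\DdR(D(\delta^{-1}))\rightarrow \mathrm{H}^1(D(\delta^{-1})), &
\pr_\delta&:\HIw^1(D)=D^{\psi=1}\rightarrow \mathrm{H}^1(D(\delta^{-1})),\\
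\exp^*_\delta&:\mathrm{H}^1(D(\delta^{-1}))\rightarrow D_\delta/(\nabla-\kappa(\delta)), &
T_\delta&:D[1/t]^{\psi=1}\rightarrow D_\delta,
\end{align*}
whose definitions are given in \S2.

After enlarging $E$, choose a set $\Sigma$ of characters whose weights represent, once each, the
classes modulo $\Z$ of the Sen weights of $D$. Put
$$S:=\bigoplus_{\delta_0\in\Sigma}D_{\delta_0}.$$
This space has dimension $d$ and replaces $\DdR(D)$. There is a unique $(\varphi,\Gamma)$-module
$N\subseteq D[1/t]$ of rank $d$ such that $\mathbf{D}^+_{\dif}(N)$ is spanned by $S$. It replaces
Berger's differential equation $\mathbf{N}_{\mathrm{rig}}(D)$. We have $D_\delta\neq0$ if and only if
\begin{equation}\label{delta}
\delta=\delta_0\eta\chi^j\quad\text{with $\delta_0\in\Sigma$, $\eta$ of finite order and $j\in\Z$,}
\end{equation}
and this expression is unique.

Let $\Theta$ be the action of $\nabla$ on $S$, let $P$ be its minimal polynomial, and let
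$\theta_1,\dots,\theta_d$ be its eigenvalues. The Sen weights of $D$ are of the form $\theta_i+h_i$ with
$h_i\in\Z$. For $a\leqq a'$, and for $h$ such that $t^hN\subseteq D$, we put
$$\ell_{a,a'}:=\prod_{l=a}^{a'-1}P(\nabla-l),\qquad
\Pi_{D,h}:=\prod_{i=1}^d\prod_{l=h_i}^{h-1}(\nabla-\theta_i-l).$$

\begin{thm}\label{A}
Let $D$ be any $(\varphi,\Gamma)$-module over $\cR$, and let $h\geqq1$ satisfy $t^hN\subseteq D$.
Multiplication by $\ell_{0,h}$ defines a $\La$-linear map
$\Exp_{D,h}:\HIw^1(N)\rightarrow\HIw^1(D)$. For $x\in\HIw^1(N)$ and $\delta$ as in \eqref{delta}, it has
the following properties.
\begin{itemize}
\item[(1)] Let $j\leqq h-1$ and $a:=\min(j,0)$. If $x=\ell_{a,0}x'$ with $x'\in\HIw^1(t^aN)$, then
$$\pr_\delta(\Exp_{D,h}(x))=\exp_\delta\Big(\frac{\ell_{a,h}}{\nabla-\kappa(\delta)}T_\delta(x')\Big).$$
\item[(2)] If $j\geqq h$, then
$\exp^*_\delta(\pr_\delta(\Exp_{D,h}(x)))=\ell_{0,h}(\delta)\,T_\delta(x)$.
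\item[(3)] As fractional ideals of $\La$,
$$\det(\Exp_{D,h})=\frac{\ell_{0,h}^{\,d}}{\Pi_{N,h}}\cdot\Pi_{D,h}\cdot
\ch(\HIw^2(D))\,\ch(\HIw^2(N))^{-1}.$$
\end{itemize}
\end{thm}

\begin{rem}
If $D$ is de Rham and $\Sigma=\{1\}$, then $S=\DdR(D)$, $N=\mathbf{N}_{\mathrm{rig}}(D)$, $P(X)=X$ and
$\ell_{0,h}^d=\Pi_{N,h}$. The theorem then reduces to Theorems 3.10 and 3.14 of \cite{Na14}, written one
character at a time. Once $N$ is available, our proof follows the method of Berger (\cite{Ber03}) and
Nakamura. The main new content of this article is in the next two theorems.
\end{rem}

\subsection{The big exponential map with constant source}
The source of $\Exp_{D,h}$ is again an Iwasawa cohomology group, and the spaces $D_\delta$ vary with
$\delta$. Hence Theorem \ref{A} does not attach analytic functions to a cohomology class. For that one
needs a source of the form $\cO(U)\otimes_ES$ with $U\subseteq\cW$.

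The \emph{type} of $\alpha\in\overline{\mathbb{Q}}_p$ is $\liminf_{l\rightarrow+\infty}|\alpha-l|^{1/l}$.
It depends only on $\alpha$ modulo $\Z$. The numbers of type zero form a subset of $\Zp$ of measure zero,
and none of them is algebraic over $\mathbb{Q}$ (see \S13.1 of \cite{Ke10}).

Fix a large $n$ and a primitive $p^n$-th root of unity $\zeta\in E$. For $r\leqq\rho_n:=|\zeta-1|$ and
$k\geqq n$, put
$$B_r:=\{T\mid |T|=\rho_n,\ |1+T-\zeta|\leqq r\},\qquad
U_k(B_r):=\{\delta\in\cW\mid \delta(\gamma_k)-1\in B_r\},$$
where $\chi(\gamma_k)=1+p^k$. Let $\delta$ be as in \eqref{delta} with $\eta(\gamma_k)=\zeta$. Then $\eta$
has conductor $p^m$ with $m:=n+k$. Every $\eta$ of large conductor occurs in this way for some $\zeta$ and
$k$. Writing $G(\eta^{-1})$ for the Gauss sum and $s_{\delta_0}$ for the component of $s$ in
$D_{\delta_0}$, we define
\begin{equation}\label{tw}
\tw_\delta:S\rightarrow D_\delta:\ s\mapsto p^{-m(j+1)}G(\eta^{-1})\,t^js_{\delta_0}.
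\end{equation}
This map identifies the $\delta_0$-eigenspace of $S$ with $\DdR(D(\delta^{-1}))$. Our main theorem is the
following.

\begin{thm}\label{B}
Let $D$ be a $(\varphi,\Gamma)$-module over $\cR$ such that no difference of two Sen weights has type
zero. Let $h\in\Z$ satisfy $t^hN\subseteq D$. For every sufficiently small $r$ and every sufficiently
large $k$, there is an injective $\cO(U)$-linear map, where $U:=U_k(B_r)$,
$$\Omega_{D,h}:\cO(U)\otimes_ES\rightarrow\cO(U)\otimes_{\La}\HIw^1(D)$$
whose determinant generates the ideal $(\Pi_{D,h})$. Every $\delta=\delta_0\eta\chi^j$ with
$\eta(\gamma_k)=\zeta$ lies in $U$, and the following formulae hold for $f\in\cO(U)\otimes_ES$.
\begin{itemize}
\item[(1)] If $j\leqq h-1$ and $f(\delta)$ lies in the $\delta_0$-eigenspace of $S$, then
$$\pr_\delta(\Omega_{D,h}(f))=(-1)^{h-1-j}(h-1-j)!\,\exp_\delta(\tw_\delta(f(\delta))).$$
\item[(2)] If $j\geqq h$, then
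$$\exp^*_\delta(\pr_\delta(\Omega_{D,h}(f)))=\frac{1}{(j-h)!}\,\tw_\delta(f(\delta)).$$
\end{itemize}
\end{thm}

\begin{rem}
The closest earlier result is due to Rodrigues Jacinto (\cite{RJ18}). For de Rham $D$, he constructed an
analytic logarithm near the characters of large conductor. Up to the factor $\ell_{0,h}$, it is the inverse
of $\Omega_{D,h}$. His method interpolates the powers of $t^{-1}\nabla$ on $\mathbf{N}_{\mathrm{rig}}(D)$,
and no lattice is stable under this operator unless $D$ is de Rham. Outside the de Rham case, the
constructions known to us go through subquotients of rank one (\cite{Na17}, \cite{Ha15}).
Theorem \ref{B} applies, for example, to every $D$ with algebraic Sen weights, whether or not it is
trianguline.
\end{rem}

\subsection{Optimality}
One would like Theorem \ref{B} to hold for every $D$ and with $U=\cW$. Neither extension is possible.
An element $w\in\DdR(D^\vee)$ is a formal solution at $T=\zeta-1$ of the differential equation
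$\nabla w=0$. For $x\in\HIw^1(D)$, let $L_w(x,\delta)$ be the value of $w\circ\exp^*_\delta\circ\pr_\delta$
at $x$, normalized as in \eqref{values} below. The next statement summarizes Theorem \ref{C},
Proposition \ref{example} and Theorem \ref{dR}.

\begin{thm}\label{summary}
\begin{itemize}
\item[(1)] For large $k$, the numbers $L_w(x,\eta\chi^j)$ with $\eta(\gamma_k)=\zeta$ are interpolated by
an analytic function on $U_k(B_r)$ for every $x$ if and only if $w$ converges on $B_r$. They are
interpolated by meromorphic functions on $\cW$ if and only if $w$ extends to a solution in $D^\vee[1/t]$.
\item[(2)] For every $\kappa$ of type zero, Theorem \ref{B} fails for some two dimensional Galois
representation with Sen weights $0$ and $\kappa$.
\item[(3)] Let $D$ be de Rham, and let $b$ be the highest ramification break of its Weil-Deligne
representation $W$ over the field of norms. Let $z$ be the usual coordinate on a component of $\cW$. For
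$\eta$ of large conductor, $L_w(x,-)$ converges on the disc
$$|z-z(\eta)|<|z(\eta)-1|^{1+b}.$$
If $W$ is absolutely irreducible and $d\geqq2$, then no nonzero function of this form extends to the closed
disc of the same radius.
\end{itemize}
\end{thm}

\begin{rem}
Part (1) is a converse to Perrin-Riou's theorem. If $w\neq0$, interpolation on the whole weight space
forces $D^\vee$ to have a crystalline period over some cyclotomic field. Part (3) gives the optimal radius for
the discs in \cite{RJ18}. We do not obtain a constant source at the characters of small conductor, where
only Theorem \ref{A} applies.
\end{rem}

The proofs of the last two theorems rest on Proposition \ref{localization}. It identifies the Iwasawa
cohomology over $U_k(B_r)$ with a module induced from the sections of $D$ over $B_r$. A solution of
$\nabla w=0$ on the single disc $B_r$ can then be used in place of a crystalline period.

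\subsection*{Notation.}
We normalize $|p|=1/p$, and all radii lie in $p^{\mathbb{Q}}$. We replace $E$ by a finite extension
whenever this is needed, for instance to contain the values of a character. All our constructions commute
with such extensions. Fix a compatible system $\{\zeta_{p^n}\}$ of primitive roots of unity, and put
$F_n:=\Qp(\zeta_{p^n})$ and $E_n:=E\otimes_{\Qp}F_n$. For $k\geqq2$, the element $\gamma_k$ generates
$\Gamma_k:=\chi^{-1}(1+p^k\Zp)$ topologically. For $\eta$ of conductor $p^m$, put
$$G(\eta^{-1}):=\sum_{g\in\mathrm{Gal}(F_m/\Qp)}\eta(g)^{-1}\otimes g(\zeta_{p^m})\in E_m^\times.$$
It spans the $\eta$-eigenspace of $E_m$.

We regard $g\in\Gamma$ as the function $\delta\mapsto\delta(g)$ on $\cW$. The ideal
$\mathfrak{m}_\delta\subseteq\La$ of functions vanishing at $\delta$ is principal. The zeros of
$\nabla-\kappa$ are the characters of weight $\kappa$, and they are simple. The Sen weight of $\Qp(1)$ is
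$1$. If a map $f$ of coadmissible $\La$-modules has torsion kernel and cokernel, we put
$\det(f):=\ch(\mathrm{Coker}f)\,\ch(\mathrm{Ker}f)^{-1}$, as in \S3.4 of \cite{Na14}. This is
multiplicative in $f$.

\section{The big exponential map for arbitrary $(\varphi,\Gamma)$-modules}
This section proves Theorem \ref{A}. We collect the known results that we use in \S2.1, and we construct
$S$ and $N$ in \S2.2. In \S2.3 we compute the exponential and dual exponential maps on Iwasawa cohomology
classes. The theorem is deduced in \S2.4.

\subsection{review of $(\varphi,\Gamma)$-modules}
Let $\cR^{(n)}$ be the ring of analytic functions on $\rho_n\leqq|T|<1$, let $\cR^+$ be that of the open
unit disc, and put $t:=\log(1+T)$. A $(\varphi,\Gamma)$-module $D$ has a free model $D^{(n)}$ over
$\cR^{(n)}$ for $n\geqq n(D)$. Base change along $T\mapsto\zeta_{p^n}e^{t/p^n}-1$ gives an
$E_n[[t]]$-module $D^+_{\dif,n}$. We put $D_{\dif,n}:=D^+_{\dif,n}[1/t]$, and we omit $n$ to denote the
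union over $n$. The natural maps $\iota_n:D^{(n)}[1/t]\rightarrow D_{\dif,n}$ are $\La$-linear, and
\begin{equation}\label{iota}
\iota_{n+1}\circ\varphi=\iota_n,\qquad
\iota_n\circ\psi=\tfrac1p\mathrm{Tr}_{F_{n+1}/F_n}\circ\iota_{n+1}.
\end{equation}
We have $(t^aD)^{\psi=1}\subseteq t^aD^{(n)}$ for all $a\in\Z$ and $n\geqq n(D)$.

Let $\Delta\subseteq\Gamma$ be the $p$-torsion subgroup and $p_\Delta$ the projector onto its invariants.
Choose $\gamma\in\Gamma$ which generates $\Gamma/\Delta$ topologically, and put
$c_\gamma:=\frac{p-1}{p}\log\chi(\gamma)$. A class in $\mathrm{H}^1(D)$ is written $[x,y]$, where
$x,y\in D^\Delta$ and $(\varphi-1)x=(\gamma-1)y$. We use the following facts.

\smallskip
(a) (Lemma 2.12 of \cite{Na14}.) Let $v\in\DdR(D)$ and $\tilde v\in D[1/t]^\Delta$. If
$\iota_m(\tilde v)-v\in D^+_{\dif,m}$ for all large $m$, then
$\exp(v)=[(\gamma-1)\tilde v,(\varphi-1)\tilde v]$.

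\smallskip
(b) (\cite{KPX14}, or \S3.1 of \cite{Na14}.) The module $\HIw^2(D)=D/(\psi-1)$ and the torsion submodule of
$\HIw^1(D)=D^{\psi=1}$ are finite dimensional. We call the finitely many characters in their supports
\emph{exceptional} for $D$. Modulo torsion, $\HIw^1(D)$ is free of rank $d$ over $\La$. The operator
$\gamma-1$ is bijective on $D^{\Delta,\psi=0}$, and
$$\pr_1(x)=c_\gamma\,[p_\Delta x,(\gamma-1)^{-1}(\varphi-1)p_\Delta x].$$
The maps $\pr_\delta$ and $\exp_\delta$ are the maps $\pr_1$ and $\exp$ of $D(\delta^{-1})$, whose underlying
module we identify with $D$. The map $\pr_\delta$ embeds $\HIw^1(D)/\mathfrak{m}_\delta$ in
$\mathrm{H}^1(D(\delta^{-1}))$, and it is surjective if $\delta$ is not exceptional.

\smallskip
(c) (\cite{Ber08a}, and the proof of Theorem 3.14 of \cite{Na14}.) The rule $D'\mapsto D'^+_{\dif}$ is an
inclusion preserving bijection from the $(\varphi,\Gamma)$-submodules of $D[1/t]$ of rank $d$ to the
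$\Gamma$-stable lattices in $D_{\dif}$. For two such modules $D'\subseteq D''$, the maps $\iota_m$ give an
exact sequence
\begin{equation}\label{les}
0\rightarrow\HIw^1(D')\rightarrow\HIw^1(D'')\rightarrow\varprojlim_mD''^+_{\dif,m}/D'^+_{\dif,m}
\rightarrow\HIw^2(D')\rightarrow\HIw^2(D'')\rightarrow0,
\end{equation}
where the limit is taken along the maps $\frac1p\mathrm{Tr}$.

\subsection{the space $S$ and the module $N$}
The next lemma is a form of Fontaine's classification of $\mathbf{B}_{\mathrm{dR}}$-representations
(\cite{Fo04}). Let $\kappa_1,\dots,\kappa_d\in E$ be the Sen weights of $D$.

\begin{lemma}\label{fontaine}
\begin{itemize}
\item[(1)] For large $n$, the natural map $E_n((t))\otimes_ES\rightarrow D_{\dif,n}$ is an isomorphism.
\item[(2)] For every $\delta$, the dimension of $D_\delta\cap D^+_{\dif}$ is the number of $i$ such that
$\kappa(\delta)-\kappa_i\in\Z_{\geqq0}$.
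\end{itemize}
\end{lemma}

\begin{proof}
Let $V_{n,\kappa}\subseteq D_{\dif,n}$ be the generalized $\kappa$-eigenspace of the $E_n$-linear operator
$\nabla$. The eigenvalues of $\nabla$ on $t^lD^+_{\dif,n}/t^{l+1}D^+_{\dif,n}$ are the $\kappa_i+l$. Hence
every element of $D_{\dif,n}$ is uniquely a $t$-adically convergent sum of elements of the $V_{n,\kappa}$.
Moreover $V_{n,\kappa}$ is free over $E_n$ of rank $\#\{i\mid\kappa-\kappa_i\in\Z\}$, and its intersection
with $D^+_{\dif,n}$ is free of rank $\#\{i\mid\kappa-\kappa_i\in\Z_{\geqq0}\}$. We have
$tV_{n,\kappa}=V_{n,\kappa+1}$ and $V_{n+1,\kappa}=F_{n+1}\otimes_{F_n}V_{n,\kappa}$.

Let $\delta$ have weight $\kappa$. The semilinear action
$$g\mapsto\delta(g)^{-1}\exp\big(-\log\chi(g)\,(\nabla-\kappa)\big)\,g$$
of $\Gamma$ on $V_{n,\kappa}$ has derivative zero. It is therefore trivial on an open subgroup, which we may
take to be $\Gamma_n$ after increasing $n$. Its invariants are $D_\delta$. Hilbert 90 gives
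$V_{n,\kappa}=F_n\otimes_{\Qp}D_\delta$, and similarly for the intersection with $D^+_{\dif,n}$. Both
assertions follow.
\end{proof}

By (c), there is a unique $N\subseteq D[1/t]$ with $N^+_{\dif,n}=E_n[[t]]\otimes_ES$ for large $n$. By the
lemma, $D_\delta$ vanishes unless $\delta$ has the form \eqref{delta}, in which case
$D_\delta=G(\eta^{-1})t^jD_{\delta_0}$.

Let $e_\delta:D_{\dif}\rightarrow D_\delta$ be the $\Gamma$-equivariant projector. It is obtained by
decomposing the finite dimensional representations $t^{-a}D^+_{\dif,m}/t^aD^+_{\dif,m}$. Hence it preserves
every $\Gamma$-stable lattice and commutes with the traces.

\begin{defn}
For $[x,y]\in\mathrm{H}^1(D(\delta^{-1}))$, for $x'\in D[1/t]^{\psi=1}$ and for large $m$, we put
$$\exp^*_\delta([x,y]):=\frac{e_\delta\iota_m(x)}{\log\chi(\gamma)}\in D_\delta/(\nabla-\kappa(\delta)),
\qquad T_\delta(x'):=\frac{p-1}{p}\,e_\delta\iota_m(x')\in D_\delta.$$
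\end{defn}

Both expressions are independent of $m$ by \eqref{iota}. The first is the natural map to
$\mathrm{H}^1(\Gamma,D_{\dif}(\delta^{-1}))$. By Lemma 2.15 of \cite{Na14}, it is the transpose of the
exponential map of $D^\vee(\delta\chi)$, and it is the usual dual exponential map when $D(\delta^{-1})$ is
de Rham.

\subsection{two explicit formulae}
For de Rham modules, the following computation goes back to \cite{Ber03} and \cite{Na14}. Our formulation of
(2) is close to that in \S2.2 of \cite{IN23}.

\begin{lemma}\label{key}
\begin{itemize}
\item[(1)] For $x\in\HIw^1(D)$, the element $\exp^*_\delta(\pr_\delta(x))$ is the class of $T_\delta(x)$.
\item[(2)] Let $x\in D[1/t]^{\psi=1}$, $\lambda\in\mathfrak{m}_\delta$ and $v\in\DdR(D(\delta^{-1}))$.
Suppose that $\lambda x\in D$ and that
$$\frac{\lambda}{\nabla-\kappa(\delta)}\,T_\delta(x)\equiv v\pmod{D^+_{\dif}}.$$
Then $\pr_\delta(\lambda x)=\exp_\delta(v)$.
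\end{itemize}
\end{lemma}

The quotient in (2) is regular at $\delta$, so it acts on $D_\delta$.

\begin{proof}
After twisting, we may assume that $\delta=1$. Part (1) follows from the formula for $\pr_1$.

For (2), write $p_\Delta\lambda=(\gamma-1)\lambda_0$ with $\lambda_0\in p_\Delta\La$, and put
$\tilde v:=c_\gamma\lambda_0x$. Then $(\gamma-1)\tilde v=c_\gamma p_\Delta\lambda x$ lies in $D$. So for
large $m$ the class of $\iota_m(\tilde v)$ modulo $D^+_{\dif,m}$ is $\Gamma$-invariant, and it is fixed by
$e_1$. Therefore
$$\iota_m(\tilde v)\equiv\log\chi(\gamma)\,\lambda_0T_1(x)
=\frac{\log\gamma}{\gamma-1}\cdot\frac{\lambda}{\nabla}\,T_1(x)\equiv\frac{\log\gamma}{\gamma-1}\,v=v.$$
By (a), $\exp(v)=[(\gamma-1)\tilde v,(\varphi-1)\tilde v]$. Since $\psi$ kills $(\varphi-1)\tilde v$, this
class is $\pr_1(\lambda x)$.
\end{proof}

\subsection{interpolation and determinant of $\Exp_{D,h}$}

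\begin{lemma}\label{index}
If $t^hN\subseteq D$, then
$$\det\big(\HIw^1(t^hN)\hookrightarrow\HIw^1(D)\big)=\Pi_{D,h}\cdot\ch(\HIw^2(D))\,\ch(\HIw^2(t^hN))^{-1}.$$
\end{lemma}

\begin{proof}
We apply \eqref{les}. Its middle term is the product over $\delta$ of the spaces
$(D_\delta\cap D^+_{\dif})/(D_\delta\cap t^hN^+_{\dif})$. By Lemma \ref{fontaine} (2), the dimension of this
space is the number of $i$ for which $\kappa(\delta)-\theta_i$ is an integer in $[h_i,h-1]$. This is the
order of vanishing of $\Pi_{D,h}$ at $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The operator $\nabla$ acts on $t^lN^+_{\dif,m}/t^{l+1}N^+_{\dif,m}$ as $\Theta+l$. Hence
$P(\nabla-l)t^lN\subseteq t^{l+1}N$, and so $\ell_{0,h}N\subseteq t^hN\subseteq D$.

For (1), the factor $P(\nabla-j)$ of $\ell_{a,h}$ vanishes at $\delta$ and kills $D_\delta$. Hence
$v:=\frac{\ell_{a,h}}{\nabla-\kappa(\delta)}T_\delta(x')$ is killed by $\nabla-\kappa(\delta)$, that is,
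$v\in\DdR(D(\delta^{-1}))$. Now apply Lemma \ref{key} (2) to $x'$ and $\lambda=\ell_{a,h}$. Part (2) follows
from Lemma \ref{key} (1).

Both $\Exp_{D,h}$ and $\Exp_{N,h}$ factor through the same map $\HIw^1(N)\rightarrow\HIw^1(t^hN)$.
Lemma \ref{index} for $D$ and for $N$ therefore gives
$$\det(\Exp_{D,h})\det(\Exp_{N,h})^{-1}=\Pi_{D,h}\Pi_{N,h}^{-1}\cdot\ch(\HIw^2(D))\,\ch(\HIw^2(N))^{-1}.$$
The map $\Exp_{N,h}$ is multiplication by $\ell_{0,h}$ on a module of rank $d$, so its determinant is
$\ell_{0,h}^d$. This proves (3).
\end{proof}

\section{The big exponential map with constant source}
This section proves Theorem \ref{B}. In \S3.1 we describe the Iwasawa cohomology over $U_k(B_r)$, with no
hypothesis on $D$. In \S3.2 we discuss the convergence of periods. In \S3.3 we attach an analytic function
to a convergent period and a cohomology class, and we compute its values. The map $\Omega_{D,h}$ is
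constructed in \S3.4.

From now on we fix $n\geqq2$ which is greater than $n(D)$ and $n(N)$, and for which Lemma \ref{fontaine} (1)
holds and $\DdR(D^\vee)\subseteq(D^\vee)_{\dif,n}$. We also fix $\zeta$, and radii $r_0\leqq\varrho$ with
$\rho_{n-1}<\varrho<\rho_n$. The radius $r$ ranges over $[r_0,\rho_n]$. Thus $B_r$ is a disc if $r<\rho_n$
and a circle if $r=\rho_n$. The notation $k\gg0$ means that $k\geqq n$ exceeds a bound which may depend on
$r_0$, but not on $r$.

\subsection{Iwasawa cohomology near the boundary of the weight space}
For an affinoid $Y$ in the annulus $\rho_{n-1}\leqq|T|<1$, let $D(Y)$ be the module of sections of
$D^{(n-1)}$ over $Y$. We define $U_k(Y)$ in the same way as $U_k(B_r)$. Then
\begin{equation}\label{OU}
\cO(U_k(Y))=E[\Gamma]\otimes_{E[\Gamma_k]}\cO(Y),\qquad\text{where }\gamma_k\mapsto1+T.
\end{equation}
Let $Y_i$ be the annulus $\varrho^{1/p^i}\leqq|T|\leqq\varrho^{1/p^{i+1}}$ and let $C_i$ be its inner
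boundary circle. We have $B_r\subseteq Y_0$, $Y_i\cap Y_{i+1}=C_{i+1}$ and $\varphi^{-1}(Y_i)=Y_{i+1}$.

Let $X$ be a module such as $D^{(n)}$ or $D(Y)$, with a semilinear action of $\Gamma_k$. We twist this action
by putting $g*y:=(1+T)^{(\chi(g)-1)/p^k}g(y)$, and we set
$$M_k(X):=E[\Gamma]\otimes_{E[\Gamma_k],*}X.$$
Fix representatives $g$ of $\Gamma/\Gamma_k$, including $1$. An element of $M_k(X)$ is uniquely a sum
$\sum_gg\otimes y_g$, and we call the $y_g$ its \emph{components}. The decomposition
$D^{(n+k)}=\bigoplus_{a=0}^{p^k-1}(1+T)^a\varphi^k(D^{(n)})$ gives a $\Gamma$-equivariant isomorphism
\begin{equation}\label{ind}
M_k(D^{(n)})\isom(D^{(n+k)})^{\psi=0}:\ g\otimes y\mapsto g\big((1+T)\varphi^k(y)\big).
\end{equation}
In the same way, $M_k(D(Y_0))=D(Y_k)^{\psi=0}$. We define
$$\loc:\HIw^1(D)\xrightarrow{1-\varphi}(D^{(n+k)})^{\psi=0}=M_k(D^{(n)})\rightarrow M_k(D(B_r)),$$
and we use the same notation for the modules $t^aD$.

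The next lemma uses the perturbation argument by which the structure of $D^{\psi=0}$ is usually determined
(\cite{Co10}, \cite{KPX14}). Let $\beta_1,\dots,\beta_d$ be a basis of $D^{(n-1)}$.

\begin{lemma}\label{mellin}
For $k\gg0$, the following holds for all $a\in\Z$ and for $Y=Y_0$ or $Y=B_r$. The action of $\Gamma$ on
$M_k(t^aD(Y))$ extends to a continuous action of $\cO(U_k(Y))$, and the elements $1\otimes t^a\beta_i$ form a
basis over this ring.
\end{lemma}

\begin{proof}
Put $Z:=1+T-\zeta$ if $Y$ is a disc, and $Z:=T$ otherwise. For each boundary radius $\rho$ of $Y$, give
$t^aD(Y)$ the norm for which the elements $Z^lt^a\beta_i$ are orthogonal of norm $\rho^l$. Note that
$\rho\geqq r_0$.

As $k\rightarrow\infty$, the sections $\gamma_k(T)-T$ and $\gamma_k(\beta_i)-\beta_i$ tend to zero uniformly
on $Y_0$, and $\chi(\gamma_k)^a$ tends to $1$ uniformly in $a$. So for $k\gg0$ the group $\Gamma_k$ preserves
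$Y$, and $|\gamma_k(Z^l)-Z^l|\leqq|\gamma_k(T)-T|\rho^{l-1}$. It follows that, for $k\gg0$,
\begin{equation}\label{small}
\|\gamma_k-1\|\leqq r_0/p\quad\text{for each of these norms.}
\end{equation}

The twisted action of $\gamma_k-\zeta$ (for a disc) or of $\gamma_k-1$ (otherwise) is the operator
$A:=Z+(1+T)(\gamma_k-1)$. By \eqref{small} we have $\|A^l-Z^l\|\leqq\rho^l/p$ for $l\geqq0$. If $Y$ is not a
disc, then $A$ is invertible and the estimate also holds for $l<0$. Hence $f(A)$ is defined for every
$f(Z)\in\cO(Y)$. The map
$$\cO(Y)^d\rightarrow t^aD(Y):(f_i)\mapsto\sum_if_i(A)(t^a\beta_i)$$
differs from the bijective isometry $(f_i)\mapsto\sum_if_it^a\beta_i$ by a map of norm at most $1/p$. It is
therefore bijective. We conclude by \eqref{OU}.
\end{proof}

The subring $E[\Gamma][(\gamma_k-1)^{-1}]$ is dense in $\cO(U_k(Y))$. Hence continuous $\Gamma$-equivariant
maps between these modules are linear over this ring. Similarly, $\loc$ is $\La$-linear.

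The following is a local form of the comparison between $D^{\psi=1}$ and $D^{\psi=0}$ due to Colmez
(\cite{Co10}) and Kedlaya-Pottharst-Xiao (\cite{KPX14}). We give a direct proof.

\begin{prop}\label{localization}
For $k\gg0$, the map $\loc$ induces an isomorphism
$$\cO(U_k(B_r))\otimes_{\La}\HIw^1(D)\isom M_k(D(B_r)).$$
\end{prop}

\begin{proof}
For any fixed $\delta$ we have $\delta(\gamma_k)\rightarrow1$. Hence $U_k(B_r)$ contains no exceptional
character for $k\gg0$, and both sides are free of rank $d$. By \eqref{OU}, it suffices to prove injectivity
modulo $\gamma_k-z$ for each point $z-1$ of $B_r$. Note that $|z-1|=\rho_n$.

So let $x\in\HIw^1(D)$ be such that $\loc(x)$ is divisible by $\gamma_k-z$. We must show that
$x\in(\gamma_k-z)\HIw^1(D)$. Put $y:=(1-\varphi)x$. By Lemma \ref{mellin}, the modules $M_k(D(B_r))$ and
$M_k(D(Y_0))$ have the same quotient by $\gamma_k-z$. Hence
\begin{equation}\label{div}
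y|_{Y_k}\in(\gamma_k-z)D(Y_k)^{\psi=0}.
\end{equation}

We claim that $\gamma_k-z$ is bijective on each of the following spaces:
\begin{itemize}
\item[(i)] $\varphi(D(Y_{k-1}))$,
\item[(ii)] $D(C_{k+1})$,
\item[(iii)] $D(Y_{k+i})^{\psi=0}$ and $D(C_{k+i+1})^{\psi=0}$ for $i\geqq1$.
\end{itemize}
The space (i) is the direct sum of the $(1+T)^a\varphi^kD(Y_0)$ with $0\leqq a<p^k$ and $p\mid a$. The space
(ii) is the direct sum of the $(1+T)^a\varphi^kD(C_1)$ with $0\leqq a<p^k$. On the summand of index $a$, our
operator corresponds to
$$\big((1+T)^a-z\big)+(1+T)^a(\gamma_k-1).$$
If $p\mid a$, then $|(1+T)^a-1|\leqq\varrho$ on $Y_0$, so $|(1+T)^a-z|=\rho_n$ at every point. If $p\nmid a$,
then $|(1+T)^a-z|=\varrho^{1/p}$ at every point of $C_1$. In both cases \eqref{small} shows that the operator
is bijective.

For (iii), write $\chi(\gamma_k)^{p^i}=1+up^{k+i}$ with $u\in\Zp^\times$, and decompose with respect to
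$\varphi^{k+i}$. Only indices $a$ prime to $p$ occur. The operator $\gamma_k^{p^i}-z^{p^i}$ corresponds to
$$\big((1+T)^{au}-z^{p^i}\big)+(1+T)^{au}(\gamma_k^{p^i}-1)$$
on $D(Y_0)$ or $D(C_1)$. Since $|z^{p^i}-1|\leqq\rho_{n-1}$, the first term has absolute value
$|T|\geqq\varrho$ at every point. So this operator is bijective, and hence so is its factor $\gamma_k-z$. This
proves the claim.

Since $x=\varphi(x)+y$, it follows from (i) and \eqref{div} that $x|_{Y_k}=(\gamma_k-z)x'_k$ for some
$x'_k\in D(Y_k)$. By (iii), for each $i>k$ there is a unique $y'_i\in D(Y_i)^{\psi=0}$ with
$(\gamma_k-z)y'_i=y|_{Y_i}$, and $y'_i=y'_{i+1}$ on $C_{i+1}$. Define inductively
$$x'_i:=\varphi(x'_{i-1})+y'_i\in D(Y_i)\qquad(i>k).$$
Then $(\gamma_k-z)x'_i=x|_{Y_i}$ for all $i\geqq k$. By (ii), $x'_k$ and $x'_{k+1}$ agree on $C_{k+1}$. By
induction, $x'_i$ and $x'_{i+1}$ agree on $C_{i+1}$ for all $i\geqq k$. These sections glue to an element
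$x'\in D$ with $(\gamma_k-z)x'=x$ and $\psi((1-\varphi)x')=0$. The last equality says that
$x'\in\HIw^1(D)$.
\end{proof}

\subsection{convergence of periods}
We treat two cases at once. Let $(S',\Sigma')$ be either $(S,\Sigma)$ or $(E,\{1\})$. We write
$S'_{\delta_0}$ for the generalized eigenspaces of $S'$, and $\Theta$ for the action of $\nabla$ on $S'$.
A \emph{period} of $D$ is a $\Gamma$-equivariant $E_n((t))$-linear map
$$w:D_{\dif,n}\rightarrow E_n((t))\otimes_ES',$$
together with an integer $h$ such that $w(D^+_{\dif,n})\subseteq t^hE_n[[t]]\otimes S'$. We extend $w$
linearly to $D_{\dif}$. For $S'=E$, the maps $w$ are the elements of $\DdR(D^\vee)$.

Let $\epsilon\in E_n$ be the primitive idempotent with $\zeta_{p^n}\epsilon=\zeta\epsilon$. Then
$\epsilon D^+_{\dif,n}$ is the completed stalk of $D$ at $T=\zeta-1$. Taylor expansion extends
$\epsilon\iota_n$ to an embedding $D(B_r)\hookrightarrow\epsilon D^+_{\dif,n}$. We call $\epsilon w$ the
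\emph{germ} of $w$.

\begin{defn}
The period $w$ \emph{converges on $B_r$} if its germ maps $D(B_r)$ into $t^h\cO(B_r)\otimes S'$. It is
\emph{convergent} if it converges on some disc around $\zeta-1$, however small.
\end{defn}

The following is a case of Clark's theorem (\cite{Cl66}), whose consequences for Galois representations
were studied by Gao and Wang (\cite{GW26}). We include the short proof.

\begin{prop}\label{clark}
Suppose that $\kappa_i-\kappa(\delta_0)$ has positive type for all $i$ and all $\delta_0\in\Sigma'$. Then
every period of $D$ is convergent.
\end{prop}

\begin{proof}
Let $\sum_iA_it^i$ be the Taylor expansion of the matrix of $\nabla$ in the basis $\beta_1,\dots,\beta_d$.
There is $R>0$ with $\|A_i\|\leqq R^i$ for $i\geqq1$. Write the germ of $w$ as $\sum_{l\geqq h}w_lt^l$ with
$w_l\in\mathrm{Hom}(E^d,S')$. Since $w$ commutes with $\nabla$,
$$(l+\Theta)w_l-w_lA_0=\sum_{i\geqq1}w_{l-i}A_i.$$
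The operator on the left has eigenvalues $l-\alpha$, where $\alpha$ runs over the differences in the
statement, with multiplicities. By Cramer's rule there are $C$ and $l_0\geqq1$ such that, for $l\geqq l_0$,
$$R^{-l}\|w_l\|\leqq\Big(C\prod_\alpha|l-\alpha|^{-1}\Big)\max_{i<l}R^{-i}\|w_i\|.$$
We may choose $C$ so that the factor in parentheses is at least $1$. It remains to show that
$\prod_{i=l_0}^l|i-\alpha|^{-1}$ grows at most exponentially in $l$.

Let $i_0\in[l_0,l]$ minimize $|i-\alpha|$. Then $|i-\alpha|\geqq|i-i_0|$ for all $i$ in this range, so
$$\prod_{i=l_0}^l|i-\alpha|\geqq|i_0-\alpha|\cdot|(i_0-l_0)!\,(l-i_0)!|\geqq|i_0-\alpha|\,p^{-l}.$$
Since $\alpha$ has positive type, $|i_0-\alpha|\geqq c^{\,l}$ for a constant $c>0$.
\end{proof}

\subsection{the analytic function attached to a period}
Let $k\gg0$, and put $m:=n+k$ and $U:=U_k(B_r)$. Let $Z_k$ be the set of characters
$\delta=\delta_0\eta\chi^j$ with $\delta_0\in\Sigma'$, $j\in\Z$ and $\eta(\gamma_k)=\zeta$. Since
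$\delta(\gamma_k)=\zeta\,\delta_0(\gamma_k)(1+p^k)^j$, we have $Z_k\subseteq U$. For $\delta\in Z_k$ we define
$\tw_\delta:S'\rightarrow E_m((t))\otimes S'$ by \eqref{tw}.

Put $M^a:=M_k(t^a\cO(B_r)\otimes S')$. By Lemma \ref{mellin} for $\cR\otimes S'$, there are $\cO(U)$-linear
isomorphisms
$$u_a:\cO(U)\otimes_ES'\isom M^a:\ s\mapsto1\otimes(p^{-k}t)^as.$$
Under \eqref{ind}, the element $u_a(s)$ corresponds to $t^a(1+T)\otimes s$. Since $\nabla(1+T)=t(1+T)$, we
obtain
\begin{equation}\label{shift}
u_{a+1}=u_a\circ(\nabla-\Theta-a),
\end{equation}
where $\nabla$ acts on $\cO(U)$ by multiplication and $\Theta$ acts on $S'$.

All the $M^a$ are contained in $\widehat M:=M_k(\epsilon E_n((t))\otimes S')$. Any period $w$, convergent or
not, maps $M_k(t^aD(B_r))$ to $\widehat M$. Define $\Gamma$-equivariant maps
$$\iota:\widehat M\rightarrow E_m((t))\otimes S':\ g\otimes f\mapsto g(\zeta_{p^m}e^{t/p^m}f),
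\qquad\tau_\delta:=\frac{p-1}{p}\,e_\delta\circ\iota.$$
The target of $\tau_\delta$ is killed by a power of $\mathfrak{m}_\delta$. Any $\Gamma$-equivariant $E$-linear
map from an $\cO(U)$-module to this target is $\cO(U)$-linear. Indeed, $\mathfrak{m}_\delta\cO(U)$ is generated
by elements of $E[\Gamma]$, and $E[\Gamma]$ surjects onto the quotient of $\cO(U)$ by any power of this ideal.

\begin{lemma}\label{tau}
\begin{itemize}
\item[(1)] An element of $\widehat M$ which is killed by $\tau_\delta$ for all $\delta\in Z_k$ is zero.
\item[(2)] For $\delta\in Z_k$ and $s\in S'$, we have $\tau_\delta(u_a(s))=\tw_\delta(s)/(j-a)!$ if
$j\geqq a$, and $\tau_\delta(u_a(s))=0$ if $j<a$.
\item[(3)] For $\delta\in Z_k$, a period $w$ and $x\in D[1/t]^{\psi=1}$, we have
$\tau_\delta(w(\loc(x)))=w(T_\delta(x))$.
\end{itemize}
\end{lemma}

\begin{proof}
The elements $g(\zeta_{p^m})$, for our representatives $g$, are linearly independent over $F_n$. So $\iota$
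is injective. We have $\gamma_k(\zeta_{p^m}\epsilon)=\zeta\cdot\zeta_{p^m}\epsilon$. Hence the coefficients
of any series in the image of $\iota$ lie in $E_m^{\gamma_k=\zeta}\otimes S'$. The space $E_m^{\gamma_k=\zeta}$
is spanned by the $G(\eta^{-1})$ with $\eta(\gamma_k)=\zeta$. This proves (1).

The other primitive idempotents of $E_n$ give other eigenvalues of $\gamma_k$. Hence, for $\delta\in Z_k$,
\begin{equation}\label{eps}
e_\delta\big(g(\zeta_{p^m}\epsilon f)\big)=e_\delta\big(g(\zeta_{p^m}f)\big)
\qquad(f\in E_n((t))\otimes S').
\end{equation}
So $\tau_\delta(u_a(s))=\frac{p-1}{p}e_\delta(\zeta_{p^m}e^{t/p^m}(t/p^m)^as)$. The $\eta$-component of
$\zeta_{p^m}$ is $G(\eta^{-1})/(p^{m-1}(p-1))$, and (2) follows.

By \eqref{iota}, \eqref{ind} and \eqref{eps},
$$\tau_\delta(w(\loc(x)))=\frac{p-1}{p}\,e_\delta w\big(\iota_m(x)-\iota_{m-1}(x)\big).$$
The conductor of $\eta$ is $p^m$. Hence $e_\delta$ kills $E_{m-1}((t))\otimes S'$, and by \eqref{iota} the
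element $e_\delta w(\iota_{m'}(x))$ is independent of $m'\geqq m$. Since $w$ commutes with $e_\delta$, this
proves (3).
\end{proof}

\begin{defn}
If $w$ converges on $B_r$, we put
$$\cL_w:=u_h^{-1}\circ w\circ\loc:\HIw^1(D)\rightarrow\cO(U)\otimes_ES'.$$
\end{defn}

\begin{thm}\label{regulator}
Let $D$ be any $(\varphi,\Gamma)$-module, let $w$ be a period which converges on $B_r$, and let $k\gg0$.
Let $x\in\HIw^1(D)$ and $\delta=\delta_0\eta\chi^j\in Z_k$.
\begin{itemize}
\item[(1)] If $j\geqq h$, then, modulo the image of $\nabla-\kappa(\delta)$,
$$\tw_\delta(\cL_w(x)(\delta))=(j-h)!\,w(\exp^*_\delta(\pr_\delta(x))).$$
\item[(2)] Suppose that $j\leqq h-1$ and $\pr_\delta(x)=\exp_\delta(v)$. Let $s\in S'_{\delta_0}$ be the
element with $\tw_\delta(s)=w(v)$. Then
$$\cL_w(x)(\delta)=\frac{(-1)^{h-1-j}}{(h-1-j)!}\,s.$$
\end{itemize}
\end{thm}

\begin{proof}
For (1), apply $\tau_\delta$ to the equality $w(\loc(x))=u_h(\cL_w(x))$, and use Lemma \ref{tau} and
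Lemma \ref{key} (1).

We prove (2). Choose $a\leqq j$ with $v\in t^{a-h}D^+_{\dif}$, and consider \eqref{les} for
$D\subseteq t^{a-h}D$. The constant sequence $\frac{p}{p-1}v$ lies in the $\delta$-eigenspace of the middle
term. Its image in $\HIw^2(D)$ vanishes, because $\delta$ is not exceptional. So it lifts to some
$x'\in\HIw^1(t^{a-h}D)$, and $T_\delta(x')\equiv v$ modulo $D^+_{\dif}$.

Let $\lambda$ be a generator of $\mathfrak{m}_\delta$ such that $\lambda/(\nabla-\kappa(\delta))$ takes the
value $1$ at $\delta$. Then $\lambda x'\in D$, and $\pr_\delta(\lambda x')=\exp_\delta(v)$ by Lemma
\ref{key} (2). Thus $x\equiv\lambda x'$ modulo $\mathfrak{m}_\delta\HIw^1(D)$, and we may assume that
$x=\lambda x'$.

Put $\xi:=w(\loc(x'))-u_j(s)\in M^a$. By Lemma \ref{tau}, $\tau_\delta(\xi)=w(T_\delta(x')-v)$. This element
lies both in $t^jE_m\otimes S'$ and in $t^hE_m[[t]]\otimes S'$. Since $j<h$, we get $\tau_\delta(\xi)=0$.

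Denote localization at $\delta$ by the subscript $(\delta)$. By \eqref{shift}, the length of
$(M^a/M^h)_{(\delta)}$ is the order of vanishing of $\prod_{i=a}^{h-1}\det(\nabla-\Theta-i)$ at $\delta$.
The weights of the elements of $\Sigma'$ are distinct modulo $\Z$, so this order is $\dim S'_{\delta_0}$. By
Lemma \ref{tau} (2), $\tau_\delta$ maps $(M^a/M^h)_{(\delta)}$ onto $\tw_\delta(S')$, which has the same
dimension. So this map is bijective, and $\xi\in M^h_{(\delta)}$. Multiplying by $\lambda$, we obtain
$$w(\loc(x))\equiv\lambda u_j(s)\pmod{\mathfrak{m}_\delta M^h_{(\delta)}}.$$

Since $v$ lies in the $\delta$-eigenspace, $\Theta s=\kappa(\delta_0)s$. So \eqref{shift} gives
$$u_h(s)=(\nabla-\kappa(\delta))\prod_{i=j+1}^{h-1}(\nabla-\kappa(\delta_0)-i)\cdot u_j(s).$$
The product over $i$ takes the value $(-1)^{h-1-j}(h-1-j)!$ at $\delta$. By the normalization of $\lambda$,
this proves (2).
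\end{proof}

\subsection{construction of $\Omega_{D,h}$}

\begin{proof}[Proof of Theorem \ref{B}]
The inverse $w$ of the isomorphism in Lemma \ref{fontaine} (1) is a period of $t^hN$ with values in $S$. It is
convergent by Proposition \ref{clark}. It induces an isomorphism of the completed stalks at $\zeta-1$. Hence,
for small $r$, it induces an isomorphism $t^hN(B_r)\isom t^h\cO(B_r)\otimes S$. Fix such an $r$ and take
$r_0\leqq r$. By Proposition \ref{localization} for $t^hN$, the map
$$\cL_w:\cO(U)\otimes_{\La}\HIw^1(t^hN)\rightarrow\cO(U)\otimes_ES$$
is an isomorphism for $k\gg0$. We define $\Omega_{D,h}$ to be $\cL_w^{-1}$ followed by the map induced by
$t^hN\subseteq D$.

For $k\gg0$, the affinoid $U$ contains no character which is exceptional for $D$ or for $t^hN$. So
Lemma \ref{index} shows that $\Omega_{D,h}$ is injective, with determinant $(\Pi_{D,h})$. For the same reason,
$\pr_\delta$ identifies the fibre of $\HIw^1(t^hN)$ at $\delta\in U$ with $\mathrm{H}^1(t^hN(\delta^{-1}))$.
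Inverting the formulae of Theorem \ref{regulator} therefore gives (1) and (2) for $t^hN$. They follow for $D$
because $\pr_\delta$, $\exp_\delta$ and $\exp^*_\delta$ are functorial.
\end{proof}

\section{Optimality}
This section proves the three parts of Theorem \ref{summary}, one in each subsection. Throughout,
$w\in\DdR(D^\vee)$ is a period with $S'=E$. For $x\in\HIw^1(D)$ and $\delta=\eta\chi^j$, with $\eta$ of
conductor $p^m$ and $j\geqq h$, we define the scalar
\begin{equation}\label{values}
L_w(x,\delta):=(j-h)!\,p^{m(j+1)}\,\frac{w(\exp^*_\delta(\pr_\delta(x)))}{G(\eta^{-1})t^j}.
\end{equation}
No convergence is needed for this definition. Let $Z_k^+\subseteq Z_k$ be the subset where $j\geqq h$. We say
that a function \emph{interpolates} $L_w(x,-)$ if it takes these values on $Z_k^+$. An analytic function on
$U_k(B_r)$ with this property is unique, since $Z_k^+$ is the inverse image of an infinite subset of $B_r$.

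\subsection{the domain of the interpolation}

\begin{thm}\label{C}
Let $D$ be any $(\varphi,\Gamma)$-module and let $k\gg0$.
\begin{itemize}
\item[(1)] The period $w$ converges on $B_r$ if and only if, for every $x$, some element of $\cO(U_k(B_r))$
interpolates $L_w(x,-)$.
\item[(2)] The period $w$ is convergent if and only if there is a non zero divisor $\lambda\in\La$ such that,
for every $x$, the values of $L_w(\lambda x,-)$ on $Z_k^+$ grow at most exponentially in $j$.
\item[(3)] The germ of $w$ is the germ of an element of $(D^{(n)})^\vee[1/t]$ killed by $\nabla$ if and only
if there is a non zero divisor $\lambda\in\La$ such that, for every $x$, some element of $\La$ interpolates
$L_w(\lambda x,-)$.
\end{itemize}
\end{thm}

\begin{proof}
For $\xi\in M_k(t^h\epsilon E_n[[t]])$, define a function on $Z_k^+$ by
$\hat\xi(\delta):=\tau_\delta(\xi)/\tau_\delta(u_h(1))$. By Lemma \ref{tau} (1), $\xi$ is determined by
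$\hat\xi$. If $\xi=u_h(f)$, then $\hat\xi$ is the restriction of $f$. If $\xi=w(\loc(x))$, then
$\hat\xi=L_w(x,-)$. Consequently,
\begin{equation}\label{iff}
f\in\cO(U_k(B_r))\text{ interpolates }L_w(x,-)\iff w(\loc(x))=u_h(f).
\end{equation}

(1) The direct implication follows from \eqref{iff}. Conversely, suppose that every $L_w(x,-)$ is
interpolated. The map $y\mapsto\widehat{w(y)}$ on $M_k(D(B_r))$ is $\cO(U_k(B_r))$-linear, and the elements
$\loc(x)$ generate this module by Proposition \ref{localization}. So every $\widehat{w(y)}$ is the restriction
of an analytic function, which means that $w(y)\in M^h$. Taking $y=1\otimes\beta_i$ gives
$w(\beta_i)\in t^h\cO(B_r)$.

For (2) and (3) we need the following claim. \emph{If $\lambda$ is a non zero divisor, then the components of
the elements $(1-\varphi)\lambda x\in M_k(D^{(n)})$ include $d$ elements $y_1,\dots,y_d$ which are linearly
independent over $\cR^{(n)}$.}

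Suppose not. Then a nonzero linear form $\mu:D^{(n)}\rightarrow\cR^{(n)}$ kills all these components. Take
$r<\rho_n$, so that $\La$ is dense in $\cO(U_k(B_r))$. By Proposition \ref{localization}, the elements
$\loc(\lambda x)$ are dense in $\lambda M_k(D(B_r))$, which has finite codimension. Hence $\mu(D(B_r))$ is a
finite dimensional ideal of $\cO(B_r)$. It is therefore zero, which is a contradiction.

(2) Up to the factor $(j-h)!\,p^{mj}$, the numbers $\hat\xi(\eta\chi^j)$ are the coordinates, in a fixed basis,
of the coefficient of $t^j$ in $\iota(\xi)$. So $\hat\xi$ grows at most exponentially if and only if
$\iota(\xi)$ has a positive radius of convergence. This holds if and only if it holds for each component of
$\xi$. The direct implication follows, with $\lambda=1$. Conversely, the growth condition shows that the germs
$w(y_1),\dots,w(y_d)$ are convergent series. By Cramer's rule, so are the $w(\beta_i)$.

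(3) Suppose that $\lambda$ exists. We have
$\La\cdot t^h(1+T)=(t^h\cR^+)^{\psi=0}=M_k(t^h\cR^+)$. So \eqref{iff} shows that the germs $w(y_i)$ lie in
$t^h\cR^+$. By Cramer's rule, the germ of $w$ extends to a meromorphic section $w'$ of $(D^{(n)})^\vee$, and
$\nabla w'=0$. Where $t\neq0$, the operator $\nabla$ raises the order of a pole, so $w'$ has no pole there. At a
zero of $t$, the order of a pole of $w'$ must be a Sen weight of $D^\vee$, so it is bounded. Hence
$w'\in(D^{(n)})^\vee[1/t]$.

The other implication is Perrin-Riou's construction. Let $w'$ be such an element. It lies in
$V:=(D^\vee[1/t])^{\nabla=0}$, which is finite dimensional and stable under $\varphi$ and $\Gamma$. Evaluation
gives a morphism $D\rightarrow t^{-a}\cR\otimes V^\vee$ for some $a\geqq0$. Now $\nabla-i$ maps
$t^i\cR\otimes V^\vee$ into $t^{i+1}\cR\otimes V^\vee$, and the same holds for $\cR^+$. Moreover,
$(\cR^+\otimes V^\vee)^{\psi=1}$ has finite codimension in $(\cR\otimes V^\vee)^{\psi=1}$, by Lemma 3.17 of
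\cite{Na14}. So there is a non zero divisor $\lambda$ such that $\lambda\HIw^1(D)$ maps into
$t^h\cR^+\otimes V^\vee$. Then $w'$ sends every component of $(1-\varphi)\lambda x$ into $t^h\cR^+$. Thus
$w(\loc(\lambda x))\in u_h(\La)$, and we conclude by \eqref{iff}.
\end{proof}

\begin{rem}
The group $\Gamma$ acts on $V$ through a finite quotient, so $V$ consists of crystalline periods of $D^\vee$
over some cyclotomic field. If $V\neq0$, then a common eigenvector of $\varphi$ and $\Gamma$ gives a quotient
of $D$ of rank one. Hence, for a nonzero $w$, the interpolation in (3) is impossible when $D$ is an absolutely
irreducible $(\varphi,\Gamma)$-module of rank at least two.
\end{rem}

\subsection{Sen weights of type zero}
Gao and Wang (\cite{GW26}) gave examples of divergent periods for semilinear representations over the
convergent de Rham period ring. We need an example which comes from a $p$-adic Galois representation.

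\begin{prop}\label{example}
Let $\kappa\in\Zp$ have type zero. There is an \'etale $(\varphi,\Gamma)$-module $D$ of rank two, with Sen
weights $0$ and $\kappa$, and an element $w\in\DdR(D^\vee)$ which is not convergent. The conclusion of
Theorem \ref{B} fails for $D$.
\end{prop}

\begin{proof}
Choose an infinite set $\mathcal{N}$ of positive integers, all congruent modulo $2(p-1)$, along which
$|\kappa-l|^{1/l}\rightarrow0$. The characters $\chi^l$ with $l\in\mathcal{N}$ converge to a character $\delta$
of weight $\kappa\notin\Z$. For $l\in\mathcal{N}$, the character $\chi^l\delta^{-1}$ is trivial on $\Delta$, and
$|\chi^l\delta^{-1}(\gamma)-1|\leqq|\kappa-l|$.

Put $a:=1+p^2$ and
$$x:=\sum_{i\geqq0}\varphi^i\big((1+T)^a-(1+T)\big)\in(\cR^+)^{\psi=1}.$$
Let $D^\vee=\cR(\delta^{-1})\oplus\cR\beta$ be the extension of $\cR$ by $\cR(\delta^{-1})$ with class
$c_\gamma^{-1}\pr_\delta(x)$. Thus $\Delta$ fixes $\beta$, and $(\gamma-1)\beta=p_\Delta x$ in
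$\cR(\delta^{-1})$. This module is \'etale, being an extension of \'etale modules. Since $\kappa\notin\Z$, there
is a unique $f=\sum_lf_lt^l\in E_n[[t]](\delta^{-1})$ with $(\gamma-1)f=\iota_n(p_\Delta x)$. Then
$w:=\iota_n(\beta)-f$ lies in $\DdR(D^\vee)$.

Let $\mathrm{tr}:E_n\rightarrow E$ be the normalized trace. We have
$x(e^t-1)=\sum_{l\geqq1}\frac{a^l-1}{1-p^l}\frac{t^l}{l!}$. Since $\psi(x)=x$,
$$\mathrm{tr}(\iota_n(x))=\mathrm{tr}(\iota_1(x))=\frac{p\,x(e^t-1)-x(e^{t/p}-1)}{p-1}.$$
Comparing the coefficients of $t^l$ for $l\in\mathcal{N}$, we find
$$(\chi^l\delta^{-1}(\gamma)-1)\,\mathrm{tr}(f_l)=\frac{p-p^{-l}}{p-1}\cdot\frac{a^l-1}{(1-p^l)\,l!}.$$
The right hand side has absolute value at least $|a^l-1|\geqq1/(p^2l)$. Hence
$|\mathrm{tr}(f_l)|^{1/l}\rightarrow\infty$ along $\mathcal{N}$, and $f$ diverges. For every $g\in\Gamma$, the
series $(g-1)f=\iota_n((g-1)\beta)$ converges. Since $\Gamma$ permutes the primitive idempotents of $E_n$
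transitively, $\epsilon f$ diverges. So $w$ is not convergent.

Suppose that $\Omega_{D,h}$ existed for some $r$ and all large $k$. Its image would contain
$\Pi_{D,h}\HIw^1(D)$. By formula (2) of Theorem \ref{B}, every $L_w(\Pi_{D,h}x',-)$ would then grow at most
exponentially. This contradicts Theorem \ref{C} (2).
\end{proof}

\subsection{de Rham case}
Let $D$ be de Rham, with Weil-Deligne representation $W$. We take $\Sigma=\{1\}$, and we choose $h$ such that
$D\subseteq t^hN$. Let $I$ be the inertia subgroup of the absolute Galois group of $\Qp(\mu_{p^\infty})$. The
field of norms identifies this Galois group with that of $\mathbb{F}_p((T))$. This gives an upper numbering
filtration $\{I^u\}_{u\geqq0}$ with $I^0=I$. Let $b$ be the largest $u$ such that $I^u$ acts nontrivially on
$W$, and put $b:=0$ if there is none.

On each component of $\cW$ we use the coordinate $z=\delta(\chi^{-1}(1+2p))$. For $\eta$ of finite order, let
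$\mathbb{B}^-_\eta$ and $\mathbb{B}_\eta$ be the open and the closed disc with centre $\eta$ and radius
$|z(\eta)-1|^{1+b}$.

\begin{thm}\label{dR}
Let $\eta$ have sufficiently large conductor, and let $w\in\DdR(D^\vee)$ and $x\in\HIw^1(D)$.
\begin{itemize}
\item[(1)] There is a unique analytic function on $\mathbb{B}^-_\eta$ which takes the value
$L_w(x,\eta\chi^j)$ at each $\eta\chi^j\in\mathbb{B}^-_\eta$ with $j\geqq h$.
\item[(2)] Suppose that $W$ is absolutely irreducible and $d\geqq2$. If this function extends analytically to
$\mathbb{B}_\eta$, then it is zero.
\end{itemize}
\end{thm}

\begin{proof}
The relation between ramification and radii of convergence is classical (see Chapter 19 of \cite{Ke10}, and
\cite{Co08}). We first derive the form of it that we need.

By the $p$-adic monodromy theorem (\cite{Ber02}, \cite{Ber08b}), after enlarging $E$ there is a finite \'etale
Galois extension $\cR'$ of $\cR$ with the following properties. Its group $J$ is a quotient of $I$. It is the
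Robba ring in a variable $\pi$ which lifts a uniformizer of the corresponding totally ramified extension in
characteristic $p$. Finally, $V:=(\cR'[\log T]\otimes_{\cR}N^\vee)^{\nabla=0}$ is isomorphic to $W^\vee$ as a
representation of $I$.

Put $q:=|J|$, and let $i(g)$ be the valuation of the reduction of $g(\pi)-\pi$. Near the boundary we have
$|T|=|\pi|^q$ and $|g(\pi)-\pi|=|\pi|^{i(g)}$. Take $n$ so large that these equalities hold, and the elements of
$V$ are defined, above the circle $|T|=\rho:=\rho_n$. Let $Q$ be a point above $\zeta-1$. On the circle
$|\pi|=\rho^{1/q}$ we have
$$|T-T(Q)|=\prod_{g\in J}|\pi-\pi(gQ)|,$$
because the quotient of the two functions is a unit of Gauss norm $1$. At a point whose distance from the fibre
$JQ$ is $\rho^{(1+v)/q}$, this product equals $\rho^{1+u}$, where
$$1+u=\frac1q\sum_{g\in J}\min(i(g),1+v).$$
Thus $u$ is the image of $v$ under the Herbrand function (\cite{Se79}, IV, \S3). For $r=\rho^{1+u}$, the
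connected component $\widetilde B_r$ of the inverse image of $B_r$ which contains $Q$ is therefore given on this
circle by $|\pi-\pi(Q)|\leqq\rho^{(1+v)/q}$. Its Galois group over $B_r$ is
$\{g\mid i(g)\geqq1+v\}=J_v=J^u$.

We may also assume that $r_0:=\rho_n^{p+b+1}$ is at least $\rho_1$. Take $k\gg0$ and $\eta$ with
$\eta(\gamma_k)=\zeta$. Under $z\mapsto z^p$, the inverse image of a disc of radius $R\geqq\rho_1$ is a single
disc of radius $R^{1/p}$. A change of the topological generator which defines $z$ is an isometry fixing $1$.
So, for $r=\rho^{1+u}\geqq r_0$, the affinoid $U_k(B_r)$ meets the component of $\eta$ in the set
\begin{equation}\label{disc}
|z-1|=|z(\eta)-1|,\qquad|z-z(\eta)|\leqq|z(\eta)-1|^{1+u}.
\end{equation}

(1) Let $u>b$. Then $\log T$ has an analytic branch on $B_r$, and $J^u$ acts trivially on $V$. So the elements
of $V$ descend from $\widetilde B_r$ to $B_r$. They give all the horizontal germs of $N^\vee$ at $\zeta-1$, and
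hence $w$ converges on $B_r$. By Theorem \ref{C} (1), the function exists on the disc \eqref{disc}. As $u$
decreases to $b$, these functions glue by uniqueness.

(2) Multiplying $x$ by an idempotent of $\La$, we may assume that it is supported on the component of $\eta$.
Put $r:=\rho^{1+b}$. If the function extends to $\mathbb{B}_\eta$, then some $f\in\cO(U_k(B_r))$ interpolates
$L_w(x,-)$. By \eqref{iff}, the germ $w(y)$ lies in $t^h\cO(B_r)$ for every component $y$ of $\loc(x)$.

Since $W$ is irreducible, its monodromy operator vanishes. So $V\subseteq\cR'\otimes N^\vee$, and the germ of
$w$ is the germ at $Q$ of some $\tilde w\in V$. The function $\tilde w(y)$ on $\widetilde B_r$ descends to
$B_r$. Hence it is unchanged if we replace $\tilde w$ by its average over $J^b$.

The group $I^b$ is normal in the Weil group of $\Qp$, and it acts nontrivially on $W$. For $b=0$ this holds
because the quotient of the Weil group by $I$ is abelian and $d\geqq2$. Irreducibility gives $V^{J^b}=0$. Thus
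$w(y)=0$ for all $y$, and $f=0$.
\end{proof}

\section*{List of notation}
\begin{itemize}
\item[\S1:] $\cR$, $\cW$, $\La$, $\nabla$, $\kappa(\delta)$, $D_\delta$, $\Sigma$, $S$, $N$, $\Theta$,
$\ell_{a,a'}$, $\Pi_{D,h}$, $\Exp_{D,h}$, $\rho_n$, $\zeta$, $\gamma_k$, $B_r$, $U_k(-)$, $\tw_\delta$,
$\Omega_{D,h}$, $G(\eta^{-1})$, $\mathfrak{m}_\delta$.
\item[\S2:] $D^{(n)}$, $D^{(+)}_{\dif,n}$, $\iota_n$, $c_\gamma$, $\pr_\delta$, $\exp_\delta$, $\kappa_i$,
$e_\delta$, $\exp^*_\delta$, $T_\delta$.
\item[\S3:] $r_0$, $D(Y)$, $Y_i$, $C_i$, $M_k(-)$, $\loc$, $\beta_i$, $w$, $\epsilon$, $Z_k$, $M^a$, $u_a$,
$\tau_\delta$, $\cL_w$.
\item[\S4:] $L_w(x,\delta)$, $Z_k^+$, $b$, $\mathbb{B}^-_\eta$, $\mathbb{B}_\eta$.
\end{itemize}

\end{document}
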